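# CAN A PHANTOM BRANE UNIVERSE REMAIN SINGULARITY-FREE WHEN IT IS ANISOTROPIC?

Claude

*Autonomous unpublished manuscript*

**Abstract**

A negative $\rho^2$ correction to the Friedmann equation makes a flat, isotropic phantom universe decelerate and turn around before a big rip. We decide how far this result extends to the Bianchi class A universes, with no restriction on the size of the shear or spatial curvature. The projected bulk Weyl tensor is taken to vanish. Deceleration and turnaround occur in every type with non-positive spatial curvature, and the isotropic turnaround time is a sharp upper bound. If a fluid of positive pressure, such as radiation, is also present, every solution of type I, II, VI$_0$ or VII$_0$ exists for all cosmic time with bounded density, expansion and shear. This list cannot be enlarged within class A. For every such choice of matter, types VIII and IX contain solutions in which infinitely many regular bounces and turnarounds occur in a finite time. The density and curvature are then unbounded, and the mean scale factor has upper limit infinity and lower limit zero.

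## 1. Introduction

Supernova observations show that the cosmic expansion is accelerating [1]. The dark energy responsible may be a phantom fluid, with $w=p/\rho<-1$. In general relativity, a phantom fluid with constant $w$ ends the universe in a big rip [2].

Brane gravity [3,4] adds a term quadratic in the density to the Friedmann equation. When this term is negative,
$$3H^2=8\pi G\,\rho\Big(1-\frac{\rho}{2\lambda}\Big),\tag{1}$$
where $\lambda>0$ is the magnitude of the negative brane tension. Shtanov and Sahni [5] showed that this sign, together with $G>0$, arises from a timelike extra dimension and produces a bounce. Brown, Freese and Kinney [6] combined the bounce with a phantom turnaround to obtain a cyclic universe. Srivastava [7] found the times at which a flat, isotropic phantom universe obeying (1) begins to decelerate and stops expanding, and concluded that it is singularity-free.

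Equation (1) also holds in effective loop quantum cosmology, where Singh [8] showed that it excludes strong singularities for general matter. A phantom scalar field can still make the curvature diverge, but only with $\rho$ and $H$ bounded [9].

Less is known without isotropy. The bounce of a Bianchi I brane was obtained in [5], and Sengupta, Aich and Bhattacharya [10] recently classified its turning points for non-phantom matter. In that geometry the shear is a fixed function of the volume. Maier, Soares and Tonini [11] found chaos numerically on a Bianchi IX brane with dust. Barrow and Ganguly [12] found growing anisotropy numerically in type IX cycles with a ghost field and entropy injection. These works do not decide whether an anisotropic phantom brane can go on cycling for an infinite time.

This paper answers the question for all class A types. As in [7], "singularity-free" means that no singularity occurs at a finite cosmic time. Section 2 extends the deceleration and turnaround of [7] to types I, II, VI$_0$, VII$_0$ and VIII. Section 3 proves that the first four of these are singularity-free when matter of positive pressure is present. Sections 4 and 5 prove that types VIII and IX are not.

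Several tools are borrowed. The use of the sign of the spatial curvature follows Wald [13]. The picture of walls and channels is due to Misner [14], and small oscillations in a channel were studied by Belinskii, Khalatnikov and Lifshitz [15]. The selection of an orbit by nested intervals is modelled on constructions of finite-time escape in celestial mechanics [16].

Units with $8\pi G=c=1$ are used from here on.

## 2. Deceleration and turnaround of the anisotropic phantom universe

The matter is a finite mixture of separately conserved fluids, at rest in the homogeneous slices, with constant parameters $w_j$. In terms of the mean scale factor $a=e^\alpha$,
$$\rho=\sum_j c_j\,a^{-3(1+w_j)},\qquad c_j>0,\qquad w:=\min_j w_j<-1,\qquad \bar w:=\max_j w_j .$$

As in [10,11], the brane equations are closed by setting the projected bulk Weyl tensor to zero. They then become Einstein's equations for a perfect fluid with density and pressure
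$$U=\rho-\frac{\rho^2}{2\lambda},\qquad P=p-\frac{\rho(\rho+2p)}{2\lambda}=-U-\frac13U_\alpha .\tag{2}$$
A subscript $\alpha$, $b$ or $x$ denotes a partial derivative.

A class A metric with such a source can be diagonalized [17]:
$$ds^2=dt^2-\sum_i a_i^2(\chi^i)^2,\qquad a_1=e^{\alpha+2b},\qquad a_{2,3}=e^{\alpha-b\pm\sqrt3x}.$$
Here $d\chi^1=-\nu_1\chi^2\wedge\chi^3$ and cyclically, with $\nu_i\in\{0,\pm1\}$. Types VIII and IX are those with $\nu_1\nu_2\nu_3\ne0$. Put $m_i=\nu_ia_i^2$ and
$$W=\frac1{12}\Big(\sum_i m_i^2-2\sum_{i<j}m_im_j\Big),\qquad F(\alpha)=-\frac13e^{6\alpha}U .$$
The spatial scalar curvature is $-6K$, where $K=a^{-6}W$.

Let a prime denote $d/d\tau$, where $dt=a^3d\tau$. The field equations are
$$\alpha'^2=b'^2+x'^2+W-F,\tag{3}$$
$$\alpha''=2W-\tfrac12F_\alpha,\qquad b''=-\tfrac12W_b,\qquad x''=-\tfrac12W_x .\tag{4}$$
A solution continues as long as its velocities remain bounded.

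Write $H=\dot\alpha$, $\Sigma=\dot b^2+\dot x^2$, $D=\Sigma+K$ and $\epsilon=-(1+p/\rho)$. Then (3) and (4) give
$$H^2=\frac U3+D,\qquad \dot D=-2H(3\Sigma+K),\tag{5}$$
$$\frac{\ddot a}{a}=\frac\rho6\Big[2+3\epsilon-(1+3\epsilon)\frac\rho\lambda\Big]-2\Sigma .\tag{6}$$

Suppose that the type is not IX, so that $K\ge0$. At $t=t_0$ let $H>0$, $\rho=\rho_0\le\lambda$ and $\epsilon=\epsilon_0>0$. The last condition expresses phantom domination. Since $\ln\rho$ is convex in $\alpha$ with slope $3\epsilon$, both $\rho$ and $\epsilon$ are non-decreasing during the expansion.

By (5), $D$ is non-increasing during the expansion, so $U\ge-3D(t_0)$. Hence $\rho$, $\alpha$, $H$ and $\Sigma$ are bounded. Let $t_e\le\infty$ be the end of the expansion, and let $\rho_*$ and $D_*$ be the limits of $\rho$ and $D$ there. By (5), $H$ also has a limit. This limit is zero even if $t_e=\infty$, because $\alpha$ is bounded.

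It follows that $U(\rho_*)=-3D_*\le0$, so $\rho_*\ge2\lambda$, and
$$3H^2\ge U(\rho)-U(\rho_*)\ge\frac{\rho(\rho_*-\rho)}{2\lambda}.$$
Using $\dot\rho\ge3\epsilon_0H\rho$,
$$t_e-t_0\le\frac{\sqrt{6\lambda}}{3\epsilon_0}\int_{\rho_0}^{\rho_*}\frac{d\rho}{\rho^{3/2}\sqrt{\rho_*-\rho}}
=\frac{2\sqrt{6\lambda}}{3\epsilon_0}\,\frac{\sqrt{\rho_*-\rho_0}}{\rho_*\sqrt{\rho_0}} .$$
The last expression decreases with $\rho_*$ for $\rho_*\ge2\rho_0$, so it is largest at $\rho_*=2\lambda$. Together with (6), this proves the following.

**Result 1.** *An expanding, phantom-dominated universe of type I, II, VI$_0$, VII$_0$ or VIII with $\rho_0\le\lambda$ reaches a regular turnaround at a time $t_e$ satisfying*
$$t_e-t_0\le\frac{2}{\sqrt3\,\epsilon_0}\sqrt{\frac1{\rho_0}-\frac1{2\lambda}} .\tag{7}$$
*Before $t_e$ the density passes the value $\lambda(2+3\epsilon_0)/(1+3\epsilon_0)$, and from then until $t_e$ the universe decelerates.*

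The flat, isotropic, single-fluid solution of [7] attains equality in (7).

## 3. Singularity-free evolution in types I, II, VI$_0$ and VII$_0$

A turnaround alone does not make the universe singularity-free. In type I the quantity $b'^2+x'^2$ is constant. If $\bar w\le0$, then $F$ is bounded as $\alpha\to-\infty$. By (3), a contracting solution with enough shear then reaches $a=0$ in finite cosmic time. For a pure phantom fluid any non-zero shear suffices.

From now on we therefore assume $\bar w>0$, which holds whenever radiation is present. Put
$$A=3|w|>3,\qquad B=3\bar w>0 .$$
We write $X\lesssim Y$ for $X\le CY$ with a constant $C$, and $X\asymp Y$ when also $Y\lesssim X$. Then
$$F\asymp e^{2A\alpha},\ \ \frac{F_\alpha}F\to2A\quad(\alpha\to\infty),\qquad
F\asymp e^{-2B\alpha},\ \ \frac{F_\alpha}F\to-2B\quad(\alpha\to-\infty).\tag{8}$$
The dynamical arguments below use only these properties of $F$. They therefore also allow dark radiation, which adds a multiple of $e^{2\alpha}$ to $F$.

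In types I, II, VI$_0$ and VII$_0$ we may label the axes so that $\nu_1=0$. Then
$$W=e^{4\alpha-4b}f(x),\qquad 0\le f(x)\le e^{4\sqrt3|x|},\qquad b''=2W\ge0 .$$
Choose $C_0\ge1$ with $F\ge-C_0$, and set $E=b'^2+x'^2+W+C_0$. Equations (3) and (4) give
$$\alpha'^2\le E,\qquad F\le E,\qquad E'=4\alpha'W .$$
Hence $(\sqrt E)'\le2W=b''$, and towards the future
$$\sqrt E\le b'+C .\tag{9}$$

Suppose that the non-decreasing function $b'$ is unbounded. By (9), $x'^2\le2Cb'+C^2$. So eventually $b'\ge1$ and $4\sqrt3|x'|\le b'$, which gives $f(x)\lesssim e^b$. Also, $F\le E$ and (8) give $e^{4\alpha}\lesssim E^{2/A}\lesssim (b')^{4/A}$. Therefore
$$b''\lesssim (b')^{4/A}e^{-3b},\qquad\text{that is,}\qquad \big[(b')^{2-4/A}\big]'\lesssim b'e^{-3b}.$$
The right side has a finite integral, and $2-4/A>0$. Thus $b'$ is bounded, a contradiction.

By (9), $E$ is bounded. So all velocities are bounded, and $\alpha$ is bounded above and below by (8). The solution therefore exists for all future $\tau$ and $t$. Time reversal gives the same conclusion in the past.

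**Result 2.** *Let $w<-1$ and $\bar w>0$. Every solution of type I, II, VI$_0$ or VII$_0$ exists for $-\infty<t<\infty$. Along it $a$, $1/a$, $\rho$, $p$, $H$, $\dot H$, the shear and the spatial scalar curvature are bounded.*

This cannot be strengthened to null geodesic completeness. In an anisotropic type I solution one $a_i$ decays exponentially, and a light ray along that axis has finite affine length $\int a_i\,dt$.

## 4. Growth of anisotropy in types VIII and IX

Take $\nu_2=\nu_3=1$, with $\nu_1=-1$ for type VIII and $\nu_1=1$ for type IX. With $\zeta=\alpha-b$, one has $W=W_1+W_2+W_3$, where
$$W_1=\tfrac1{12}e^{4\alpha+8b},\qquad W_2=\tfrac13e^{4\zeta}\sinh^2(2\sqrt3x),\qquad W_3=-\tfrac{\nu_1}3e^{4\alpha+2b}\cosh(2\sqrt3x).$$
Equations (4) give
$$b''=-4W_1+2W_2-W_3,\qquad \zeta''=6W_1+3W_3-\tfrac12F_\alpha,\tag{10}$$
and, for $|x|\le1$,
$$x''=-\omega^2(1+\kappa)x,\qquad \omega=2e^{2\zeta},\qquad |\kappa|\lesssim x^2+e^{6b}.\tag{11}$$

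Thus a small $x$ is a gravitational wave of frequency $\omega$ on an axisymmetric background. We call the region $\omega>|b'|$ the *channel*.

The mechanism is as follows. When the solution enters the channel during an expansion, the wave reverses $b'$ and multiplies its size by a large factor. The wall $W_1$ then sends the solution back to the channel. We estimate one such round when $s=|b'|=e^\ell$ is initially large.

All $o(\cdot)$ terms refer to $\ell\to\infty$. A term is called *negligible* if it is $O(s^2e^{-c\ell})$ for some fixed $c>0$. Over the times considered, which are at most $O(\ell^2/s)$, a negligible force changes positions, and velocities divided by $s$, by exponentially small amounts.

### (a) Reflection from one wall

Suppose that $q''=-\frac12\,dV/dq+h$, where $V\asymp e^{kq}$ with $k>0$ and $dV/dq\asymp V$. Suppose also that
$$q'^2+V=v^2(1+o(1))\ \text{ initially},\qquad \int|h|\,d\tau=o(v).$$
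Since $(q'^2+V)'=2hq'$, the first relation persists.

Fix a small $\delta>0$. Where $V\ge\delta v^2$ one has $q''\le-c\delta v^2+h$, so this region is left within a time $O(1/(\delta v))$. Elsewhere $|q'|\ge v\sqrt{1-2\delta}$, so the region is visited only once.

As $\delta$ is arbitrary, over times $O(\ell/v)$ the function $q$ stays within $o(\ell)$ of a broken line of speed $v$ that reverses at $V=v^2$. Moreover $|q'|=v(1+o(1))$ wherever $V=o(v^2)$.

This applies to three walls, when the speeds are $e^{\ell+o(\ell)}$ and the other forces are negligible.

- The function $F$ reverses $\alpha'$ at $\alpha/\ell=1/A+o(1)$. This is a turnaround.
- It also reverses $\alpha'$ at $\alpha/\ell=-1/B+o(1)$. This is a bounce.
- The term $W_1$ reflects $q=4\alpha+8b$ at $(2\alpha+4b)/\ell=1+o(1)$. Here $q''=-2e^q$, while $2\alpha'+b'$ is conserved.

To leading order, the last reflection acts on $(\alpha',b')$ by
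$$(v,v)\mapsto(3v,-3v),\qquad(-v,v)\mapsto(-v/3,-v/3).\tag{12}$$

### (b) The limiting path

For $\theta\ge0$ define a broken line $(\hat\alpha(u),\hat b(u))$, $u\ge0$, as follows. The coordinate $\hat\alpha$ starts at $1/A$ and moves back and forth with unit speed between $1/A$ and $-1/B$. Put $\Delta=1/A+1/B$. The coordinate $\hat b$ starts at $1/A-\frac12-\theta$ and increases with unit speed until the time $T(\theta)$ at which $2\hat\alpha+4\hat b=1$. Afterwards it decreases with unit speed.

The function $T$ is continuous and piecewise linear, with slopes $2$ and $2/3$. The difference $\hat\zeta=\hat\alpha-\hat b$ starts at $\frac12+\theta$. It has slope $-2$ or $0$ before $T$, and slope $0$ or $2$ after $T$. At $T$ it equals $(6\hat\alpha-1)/4<\frac14$. Its values on intervals of constancy have the form
$$\tfrac12+\theta-2k\Delta\quad(k\ge1)\qquad\text{or}\qquad \tfrac12+\theta-2T(\theta)+2k\Delta\quad(k\in\mathbb Z).\tag{13}$$

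Now $T$ is strictly increasing and $\theta-2T(\theta)$ is strictly decreasing. Hence, for all sufficiently small $\theta>0$, $T(\theta)$ is not a multiple of $\Delta$ and no number in (13) lies in $[\frac12,\frac12+\theta]$. Fix such a value $\theta_0<\min(1,\Delta)$.

The path then meets the walls one at a time. On its return, $\hat\zeta$ rises from $\frac12$ to $\frac12+\theta$ strictly inside a single expansion. If $\alpha_{\rm in}(\theta)$ is the value of $\hat\alpha$ at the start of this rise, then
$$-1/B<\alpha_{\rm in},\qquad \alpha_{\rm in}+\theta/2<1/A .$$

These conditions are open. We can therefore choose compact intervals $\Theta\subset(0,\Delta)$ and $\Gamma$, with $\theta_0$ interior to $\Theta$, such that they hold throughout $\Theta$ and
$$\alpha_{\rm in}(\Theta)\subset\operatorname{int}\Gamma,\qquad \min\Gamma>-1/B,\qquad \max\Gamma+\tfrac12\max\Theta<1/A .\tag{14}$$

### (c) Passage through the channel

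An *entry state* is a state satisfying (3) with $\alpha'>0$, $b'<0$ and $\omega=|b'|$. To it we attach
$$s=|b'|,\qquad \ell=\ln s,\qquad \mu=\sqrt{x^2+x'^2/s^2},\qquad \theta=-\frac{\ln\mu}{\ell}.$$
It is *admissible* if $\alpha/\ell\in\Gamma$, $\theta\in\Theta$ and $\ell$ is sufficiently large. All estimates below are uniform over admissible states.

Start from such a state at $\tau=0$. Define the action and energy of the wave by
$$J=\frac{x'^2+\omega^2x^2}{\omega},\qquad \mathcal E=x'^2+W_2 ,$$
so that $J(0)=\mu^2s$. We argue by continuity under the assumptions
$$\omega\ge s,\qquad \alpha\le\ell/3,\qquad s\tau\le\ell^2,\qquad M^{-1}\le\frac{J}{\mu^2s}\le M .\tag{15}$$
The estimates in this part show that the first three persist until the solution leaves the channel. Part (d) does the same for the last, with a fixed $M$.

Under (15),
$$|x|\lesssim\mu,\qquad \mathcal E\asymp\mu^2s\,\omega,\qquad W_1\lesssim e^{12\alpha-8\zeta}\lesssim1,\qquad |W_3|\lesssim e^{6\alpha-2\zeta}\lesssim s .$$
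Up to negligible terms, therefore,
$$\zeta''=-\tfrac12F_\alpha,\qquad b''=2W_2,\qquad \mathcal E'=4\zeta'W_2 .\tag{16}$$

Initially $\zeta'=2s$, with an exponentially small relative error. While $\alpha/\ell$ stays a fixed distance above $-1/B$, the negative part of $F_\alpha$ is negligible, so $\zeta'$ can increase only by $o(s)$.

Let $\tau_2$ be the first time at which $\zeta'=3s/2$. Before $\tau_2$ one has $\omega'\asymp s\omega$. Comparing the last two equations in (16) gives, up to errors $O(se^{-c\ell})$,
$$\frac{\mathcal E}{5s}\le b'+s\le\frac{\mathcal E}{3s},\qquad\text{and hence}\qquad \alpha'=\zeta'+b'\asymp s+\frac{\mathcal E}s .\tag{17}$$

*First stage.* Let $\tau_1$ be the first time at which $\mathcal E=s^2$. Then $\omega(\tau_1)\asymp s/\mu^2$, so $\zeta$ has risen by $\theta\ell+O(1)$. Since $\omega$ grows exponentially, (17) shows that $b+s\tau$ changes by $O(1)$ up to $\tau_1$. As long as $F_\alpha$ is negligible, $\zeta-2s\tau$ changes by $o(1)$.

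Thus $\alpha$ rises by $\theta\ell/2+O(1)$, and by (14) $F_\alpha$ does remain negligible. Hence $\tau_1<\tau_2$ and
$$\ell/A-\alpha(\tau_1)\asymp\ell .\tag{18}$$

*Second stage.* On $[\tau_1,\tau_2]$, (17) gives $\alpha'\asymp\mathcal E/s\asymp\mu^2\omega$. Integration yields
$$1+\alpha-\alpha(\tau_1)\asymp\mathcal E/s^2 .\tag{19}$$
The first equation in (16) gives
$$2s-\zeta'=\int\frac{dF}{2\alpha'}+o(s).\tag{20}$$

The left side of (20) is at most $s/2$, and all earlier values of $\alpha'$ are $\lesssim\mathcal E(\tau)/s$. Thus $F\lesssim\mathcal E$. With (8) and (19), this gives $\alpha\le\ell/A+O(\ln\ell)$. Since $\alpha'\gtrsim s$, the time $\tau_2$ is reached, and $\tau_2=O(\ell/s)$.

At $\tau_2$, (20) and $\alpha'\gtrsim s$ give $F\gtrsim s^2$. So $\alpha(\tau_2)=\ell/A+O(\ln\ell)$. From (17)–(19) we obtain
$$\mathcal E(\tau_2)\asymp\ell s^2,\qquad S:=b'(\tau_2)\asymp\ell s,\qquad \omega(\tau_2)\asymp\frac{\ell s}{\mu^2},\qquad \int_0^{\tau_2}\omega\,d\tau\asymp\frac\ell{\mu^2}.\tag{21}$$

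*Third stage.* After $\tau_2$, (16) gives $b'\ge S(1-o(1))$. While $\zeta'\ge-S/2$, therefore, $\alpha'\ge S/3$. As long as $b'$ and $\sqrt{\mathcal E}$ are below $2S$, the constraint (3) gives $\alpha\le\ell/A+O(\ln\ell)$. This interval thus has length $O(\ln\ell/S)$.

During it $\zeta$ rises by at most $o(1)$, since $\zeta'\le2s$. Consequently $\mathcal E\lesssim\ell s^2=o(S^2)$, and $b'$ changes by $O(s\ln\ell)=o(S)$. In particular, neither $b'$ nor $\sqrt{\mathcal E}$ reaches $2S$.

Afterwards $\zeta'\le-S/3$, and $\omega$ decays exponentially at a rate $\gtrsim S$. Over the whole passage after $\tau_2$,
$$\int\mathcal E\,d\tau=o(S),\qquad \int\omega\,d\tau=O\Big(\frac{\ln\ell}{\mu^2}\Big),\qquad b'=S(1+o(1)).\tag{22}$$

Part (a) now applies with $q=\alpha$, $V=F$, $h=2W$ and $v=S$. The universe turns around at $(\alpha,\zeta)/\ell=(1/A,\frac12+\theta)+o(1)$, and then follows the first segment of the limiting path.

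It leaves the channel when $\omega=b'$, at $\alpha/\ell=1/A-\theta/2+o(1)$. This is a fixed distance above $-1/B$, because $\theta<\Delta$. We call this state the *exit*. The whole passage takes a time $O(\ell/s)$.

### (d) Action and phase of the wave

Put $\gamma=\omega'/\omega=2\zeta'$ and $I=J+\gamma xx'/\omega$. Equation (11) gives
$$|J'|\le(|\gamma|+|\kappa|\omega)J,\qquad
I'=\frac{(\gamma'-\gamma^2)xx'-\kappa\omega^2(2xx'+\gamma x^2)}{\omega}.\tag{23}$$
Since $|\kappa|\omega\lesssim J+\sqrt{W_1}$, one has $\int|\kappa|\omega\,d\tau=o(1)$.

Consider first the initial interval on which $\omega\le5s$ and the final interval on which $\omega\le5S$. On each, the first inequality in (23) shows that $J$ changes by a factor of at most $6$.

Between these intervals $|\gamma|\le\omega$. Hence $J/2\le I\le3J/2$ and
$$\frac{|I'|}{I}\le\frac{|\gamma'|+\gamma^2}{\omega}+4|\kappa|\omega .$$
The frequency rises once, with $\gamma\le5s$, and falls once, with $|\gamma|\le5S$. On this middle interval, therefore,
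$$\int\frac{\gamma^2}{\omega}\,d\tau=\int\frac{|\gamma|\,|d\omega|}{\omega^2}\le2 .$$
By (16), $\gamma'$ is negligible except near the turnaround. There $\omega\ge se^{\theta\ell}$ and $\int|\gamma'|\,d\tau=O(S)$. Thus $\int|\gamma'|\,\omega^{-1}d\tau=o(1)$.

For large $\ell$, it follows that $J/J(0)$ and its reciprocal are bounded by a numerical constant independent of $M$. Taking $M$ to be twice this constant closes the argument begun in (15).

Define the phase $\varphi$ by $(\omega x,x')=\sqrt{\omega J}\,(\sin\varphi,\cos\varphi)$. Then
$$\varphi'=\omega(1+\kappa\sin^2\varphi)+\gamma\sin\varphi\cos\varphi .$$
Since $\int|\gamma|\,d\tau=O(\ell)$, equations (21) and (22) give
$$\varphi_{\rm exit}-\varphi(0)\asymp\ell/\mu^2 .\tag{24}$$
At the exit $J\asymp\mu^2s$ and $\omega\asymp S$, so
$$x^2+x'^2/S^2\asymp\mu^2/\ell .\tag{25}$$

### (e) Return to the channel

Now measure $\tau$ from the exit, and assume provisionally that $|x|+|x'|/S\le\sqrt\mu$. Outside the channel $\mathcal E$ is then negligible. So is $W_3$, because $|W_3|\lesssim e^{3\alpha}W_1^{1/4}$ and $3/A+\frac12<2$.

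Only the three walls of part (a) remain. By part (b) they are met one at a time, and a bounded number of times. Applying (a) at each shows that $(\alpha,b)/\ell$ follows the limiting path to within $o(1)$. By (12), the speed changes once, from $S$ to $3S$ or $S/3$, up to factors $1+o(1)$.

The solution therefore reaches a new entry state at a time $\tau_f\asymp\ell/S$. Quantities at this state will carry a tilde. Both the exit and the new entry are transversal crossings of $\omega=|b'|$, so they depend continuously on the initial state.

Write (11) as $x''=-Q(\tau)x$. Near the exit $\omega'/\omega=-4S(1+o(1))$, and near the new entry $\omega'/\omega=4\tilde s(1+o(1))$. In between, $\hat\zeta$ stays a fixed distance below $\frac12$. Hence
$$|Q(y)|\le(1+o(1))\big[S^2e^{-7Sy}+\tilde s^{\,2}e^{-7\tilde s(\tau_f-y)}\big]+\text{negligible terms},$$
and
$$\int_0^{\tau_f}|Q(y)|\,\min\big(y+S^{-1},\,\tau_f-y\big)\,dy\le\frac9{49}+o(1)<\frac15 .\tag{26}$$
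The bound (26) also holds if the motion is stopped earlier and $\tau_f$ is replaced by the stopping time.

We use (26) in the identity
$$x(\tau)=x(0)+\tau x'(0)-\int_0^\tau(\tau-y)\,Q(y)\,x(y)\,dy .\tag{27}$$
Dividing by $1+S\tau$ and taking the supremum gives
$$\sup\frac{|x|}{1+S\tau}\le\frac54\Big(|x(0)|+\frac{|x'(0)|}S\Big).$$
With (25) and $\int|Q|\,dy\lesssim S$, this yields $|x|+|x'|/S\lesssim\mu\sqrt\ell$. The provisional assumption is therefore justified.

If $x(0)=0$, we divide (27) by $\tau$ instead. Since $y(\tau-y)/\tau\le\min(y,\tau-y)$, this gives
$$\frac34\le\frac{\tilde x}{\tau_f\,x'(0)}\le\frac54 .$$
If $\tilde x=0$, the same argument run backwards gives $|x(0)|\ge\frac34\tau_f|\tilde x'|$.

Combining these estimates with (21), (24) and (25), we have shown that every admissible entry state returns to an entry state, continuously, with the following properties.

**(R1)** $\tilde\ell=\ell+\ln\ell+O(1)$ and $\tilde\alpha/\tilde\ell\in\Gamma$.

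**(R2)** During the round, $\max\alpha=\ell/A+o(\ell)$ and $\min\alpha=-\ell/B+o(\ell)$. The cosmic time elapsed is
$$\int e^{3\alpha}d\tau\le\exp\big[-(1-3/A)\ell+o(\ell)\big].$$

**(R3)** Between entry and exit the phase advances by an amount $\asymp\ell/\mu^2$.

**(R4)** If $x=0$ at the exit, then $|\tilde x|\asymp\mu\sqrt\ell$, and $\tilde x$ has the sign of $x'$ at the exit. If $\tilde x=0$, then $\tilde\mu\lesssim\mu\,\ell^{-3/2}$.

## 5. Finite-time singularity in types VIII and IX

The new entry state need not be admissible, since its wave amplitude depends on the phase. We now choose the initial state so that all later amplitudes stay in the required range.

For a large $L_0$ define
$$L_{N+1}=L_N+\ln L_N,\qquad \mu_N=e^{-\theta_0L_N}.$$
Then $\mu_{N+1}=\mu_NL_N^{-\theta_0}$ and $L_N\ge(N+1)\ln L_0$.

Let $C_1$ exceed the $O(1)$ bound in (R1) by one. By (R3), there is $C_2\ge1$ such that the phase advance lies between $C_2^{-1}L_N/\mu^2$ and $C_2L_N/\mu^2$ whenever $\frac12\le\ell/L_N\le2$.

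Let $\mathcal B_N$ be the set of entry states with
$$|\ell-L_N|\le C_1(N+1),\qquad \alpha/\ell\in\Gamma,\qquad x\ge0,\qquad \mu_N\le\mu\le2C_2\mu_N .$$
On $\mathcal B_N$ one has $|\ell/L_N-1|\le C_1/\ln L_0$. So, for large $L_0$, all states in all the sets $\mathcal B_N$ are admissible. We say that a continuous arc in $\mathcal B_N$ *crosses* $\mathcal B_N$ if $\mu=\mu_N$ at one end and $\mu=2C_2\mu_N$ at the other.

Take such an arc. Along it the entry phase can be chosen continuously in $[0,\pi]$, because $x\ge0$. The exit phases at its two ends therefore differ by at least
$$\frac{3L_N}{4C_2\mu_N^2}-\pi>4\pi .$$
So the arc contains a point with exit phase $0$ and a point with exit phase $\pi$, modulo $2\pi$.

By (R4), at the first point $\tilde x\gtrsim\mu_N\sqrt{L_N}$, and hence $\tilde\mu>2C_2\mu_{N+1}$. At the second point $\tilde x<0$. Move from the first point towards the second until $\tilde x$ first vanishes. There, by (R4) and $\theta_0<1$,
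$$\tilde\mu\le C\mu_NL_N^{-3/2}<\mu_{N+1}.$$

Consequently there is a closed subarc on which $\tilde x\ge0$ and $\tilde\mu$ runs from $2C_2\mu_{N+1}$ to $\mu_{N+1}$ without leaving that range. By (R1), the other two conditions defining $\mathcal B_{N+1}$ also hold. The image of this subarc therefore crosses $\mathcal B_{N+1}$.

Start with any arc crossing $\mathcal B_0$. Induction gives a nested sequence of non-empty compact parameter intervals. A point in their intersection defines a solution that visits every $\mathcal B_N$ in turn.

By (R2), the total future cosmic time of this solution is at most
$$\sum_{N\ge0}\exp\big[-\tfrac12(1-3/A)L_N\big]<\infty ,$$
where the convergence uses $A=3|w|>3$. Also by (R2), $\alpha$ is unbounded in both directions, so $\rho$ is unbounded. By (2), the four-dimensional Ricci scalar $R$ satisfies, at the successive turnarounds,
$$|R|=|4U+U_\alpha|=\big(2+3|1+w|+o(1)\big)\frac{\rho^2}\lambda\longrightarrow\infty .$$

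Finally, $(\ell,\alpha,x,x')$ are coordinates on $\mathcal B_0$, because $\omega=s$ fixes $b$ and (3) fixes $\alpha'$. Fixing $\ell$, $\alpha$ and the direction of $(x,x')$, and varying $\mu$, gives a crossing arc. The singular data thus project onto a three-dimensional set with interior, inside a four-dimensional section transverse to the flow.

**Result 3.** *Let $\lambda>0$, $w<-1$ and $\bar w>0$ be arbitrary. In each of the types VIII and IX there are solutions that pass through infinitely many regular bounces and turnarounds before a finite time $t_s$, with*
$$\liminf_{t\to t_s}a=0,\qquad \limsup_{t\to t_s}a=\limsup_{t\to t_s}\rho=\limsup_{t\to t_s}|R|=\infty .$$
*Their initial data form a set of Hausdorff codimension at most one in the constraint surface.*

## 6. Summary

The deceleration and turnaround found in [7] survive arbitrary anisotropy in types I, II, VI$_0$, VII$_0$ and VIII. The turnaround never comes later than the isotropic single-fluid time (7).

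When a phantom fluid is accompanied by radiation, or by any other fluid of positive pressure, Results 2 and 3 give a complete answer within class A. **All solutions of a given type are free of finite-time singularities if and only if the type is I, II, VI$_0$ or VII$_0$.**

In types VIII and IX the brane correction can stop every expansion and every contraction of a solution and still fail to prevent a singularity. A small gravitational wave multiplies the shear momentum $s$ by a factor of order $\ln s$ in each round, and the cycles shorten so fast that their total duration is finite. The density is unbounded at this singularity, which is impossible under the isotropic equation (1). The scale factor has no limit, so the singularity is neither a big rip nor a big crunch.

These results concern the classical brane equations with no anisotropic stress from the bulk, and no global bulk solution is constructed. The singular solutions have large shear. Whether they are generic, and whether they occur arbitrarily close to the isotropic cycle, is not decided here. Class B and tilted models are not treated.
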